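# Green's kernels for transmission problems with arbitrarily many inclusions: uniform approximation to every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya, Movchan and Nieves approximated the Green kernel of a planar body with a fixed number of small smooth inclusions, with a uniform remainder O(ε²). We give approximations of every order, in every dimension, which converge geometrically and uniformly in both arguments. The small parameter is the ratio of inclusion size to local spacing. The constants do not depend on the number, positions, shapes, anisotropy or contrast of the inclusions. In the plane we find the exact worst-case order of the remainder, both for our formulas and for the original one.

## 1. Known results and what is new

Maz'ya, Movchan and Nieves [1, Theorem 1] treat M smooth, homogeneous, isotropic inclusions of size ε in a planar domain. The centres are at distance at least 1 from each other and from the boundary. They approximate the Neumann function by formula (1) below, with remainder O(ε²) uniformly in both arguments. The constant may depend on M, the shapes and the contrasts. To my knowledge this is still the best uniform result for this kernel.

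The closest other results are the following.

- Nieves [2] treats many transmission inclusions in three dimensions, with spacing d and ε<cd for a small c. He proves an energy estimate for a dipole approximation of the solution. The load and the outer boundary must stay away from the cloud of inclusions.
- Maz'ya and Movchan [3] approximate a three-dimensional Green kernel uniformly for many inclusions, with remainder O(εd⁻²). Their inclusions carry Dirichlet conditions.
- For a fixed number of inclusions, Ammari and Kang [4] obtain high-order expansions of boundary voltages. Nguyen and Vogelius [5] prove the leading-order formula uniformly in the conductivities.
- For dielectric spheres, Hassan and Stamm [6] prove Galerkin error bounds in Sobolev norms that are independent of the number of spheres. The constants depend on the dielectric constants, radii and separation.
- For a fixed planar configuration, Choi and Lim [7] prove geometric convergence of truncated field expansions, with exact coefficients, on compact exterior sets.

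We improve the theorem of [1] in four ways.

1. In the setting of [1], the remainder O(ε²) becomes O(ε^{p+1}) for every p. The approximations converge as p→∞ for every ε<1/2.
2. The number of inclusions is arbitrary. They may have widely different sizes, and their distances from each other and from the boundary may be comparable to their sizes.
3. The dimension is any n≥2, and the inclusions are arbitrary measurable anisotropic conductors. No constant depends on their ellipticity.
4. In the plane, for equal radii, we determine the sharp dependence of the remainder on M and on the size-to-spacing ratio.

The one geometric requirement is that the inclusions can be enclosed in disjoint closed balls inside the domain. One ball may contain a whole cluster of touching inclusions.

Multipole systems of the kind used here go back to Rayleigh, Foldy and Lax. The form of our interaction term, and the use of positivity of the Green operator to solve the system, follow [3].

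## 2. Statement of the results

Let Ω⊂ℝⁿ, n≥2, be a bounded smooth domain, and let 0<δ<1. A *configuration* consists of:

- finitely many disjoint open balls $B_j^*=B(z_j,d_j)\subset\Omega$, 1≤j≤M, with inner balls $B_j=B(z_j,r_j)$, where $r_j=\delta d_j$;
- a measurable, symmetric, positive definite matrix field A with $A,A^{-1}\in L^\infty$ and A=I outside $\bigcup B_j$.

The Neumann function $N_A(\cdot,y)$ is the solution for the operator −div A∇ with a unit point source at y and

$$\partial_\nu N_A=-1/|\partial\Omega|\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}N_A(x,y)\,dS_x=0 .$$

For A=I we write it as $N(x,y)=\Gamma(x-y)-R(x,y)$, where Γ is the standard fundamental solution of −Δ. We abbreviate $\Gamma^y=\Gamma(\cdot-y)$, $N^y=N(\cdot,y)$ and $R^y=R(\cdot,y)$.

### Model fields

As in [1], we use only N and problems for one inclusion in free space. Let $A_j=A$ on $B_j$ and $A_j=I$ elsewhere in ℝⁿ. Let $\Gamma_j$ be the fundamental solution of $-\operatorname{div}A_j\nabla$, normalised by

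$$H_j(x,y):=\Gamma_j(x,y)-\Gamma(x-y)\to0\quad(|x|\to\infty).$$

For h harmonic near $\overline B_j$, let $D_jh$ be the solution w of

$$\operatorname{div}(A_j\nabla w)=\operatorname{div}((A_j-I)\nabla h),\qquad \nabla w\in L^2(\mathbb R^n),\quad w(\infty)=0 .$$

Then $h-D_jh$ is $A_j$-harmonic wherever h is harmonic. Define the polarization form

$$t_j(h,g)=\int_{B_j}(A-I)\nabla(h-D_jh)\cdot\nabla g .$$

Fix p≥1. Choose bases of the homogeneous harmonic polynomials of degrees 1,…,p, and list their elements as $(Y_\alpha)$. Define $\partial_\alpha h(z)$ by writing the degree-p Taylor polynomial of a harmonic function h at z as $h(z)+\sum_\alpha\partial_\alpha h(z)Y_\alpha(\cdot-z)$.

Put $Y_{j\alpha}=Y_\alpha(\cdot-z_j)$. Define vectors and matrices indexed by the pairs (j,α):

$$\mathbf D(x)_{j\alpha}=D_jY_{j\alpha}(x),\qquad \mathbf R(x)_{j\alpha}=\partial_\alpha R^x(z_j),$$

$$\mathbf T_{i\alpha,j\beta}=\begin{cases}0,&i\ne j,\\ t_j(Y_{j\alpha},Y_{j\beta}),&i=j,\end{cases}\qquad
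\mathbf K_{i\alpha,j\beta}=\begin{cases}\partial_\alpha\partial'_\beta N(z_i,z_j),&i\ne j,\\ -\partial_\alpha\partial'_\beta R(z_j,z_j),&i=j.\end{cases}$$

The prime refers to the second argument. With n=2 and p=1, the approximation of [1] is

$$N_{\rm MMN}(x,y)=N(x,y)+\sum_jH_j(x,y)+\mathbf D(x)\cdot\mathbf R(y)+\mathbf R(x)\cdot\mathbf D(y).\tag{1}$$

For general n and p, put $\mathbf q=\mathbf D-\mathbf T\mathbf R$ and

$$\begin{aligned}N_p(x,y)={}&N(x,y)+\sum_jH_j(x,y)+\mathbf D(x)\cdot\mathbf R(y)+\mathbf R(x)\cdot\mathbf D(y)\\&-\mathbf R(x)\cdot\mathbf T\mathbf R(y)+\mathbf q(x)\cdot(I+\mathbf K\mathbf T)^{-1}\mathbf K\,\mathbf q(y).\end{aligned}\tag{2}$$

### The theorems

Let Φ(t)=log(2+1/t) if n=2, and $\Phi(t)=t^{2-n}$ if n≥3. Set

$$\ell(x,y)=\min_j\big(|x-z_j|+|y-z_j|+2d_j\big)\ \ge\ |x-y|+2\min_jd_j .$$

**Theorem 1.** *For every λ>1 there are C and δ₀>0, depending only on Ω and λ, with the following property. Take any configuration with θ:=λδ≤1 and any p≥1. Then $I+\mathbf{KT}$ is invertible, and for all x≠y in Ω,*

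$$|N_A(x,y)-N_p(x,y)|\le C\,\theta^{p+1}\,\Phi(\min_j d_j).\tag{3}$$

*If n=2, or if n≥3 and δ≤δ₀, then moreover*

$$|N_A(x,y)-N_p(x,y)|\le C\,\theta^{p+1}\,\Phi(\ell(x,y)).\tag{4}$$

*The same statements hold if $N_A$ and N are the Green functions with the Dirichlet condition on ∂Ω.*

The points x and y may lie inside inclusions. Three consequences are immediate.

- The function $N_p$ does not depend on λ. Hence $N_A-N_p\to0$ uniformly for every configuration and every δ<1.
- The setting of [1] is the case $d_j=1/2$, δ=2ε. There the remainder is at most $C(2\lambda\varepsilon)^{p+1}$.
- Whenever (4) holds, Hölder's inequality gives, for σ>n/2,
$$\sup_x\Big|\int_\Omega(N_A-N_p)(x,y)f(y)\,dy\Big|\le C_\sigma\theta^{p+1}\|f\|_{L^\sigma}.$$
This bound is independent of M and places no restriction on the support of f.

**Theorem 2.** *Let n=2, let all $d_j=d$ and $r_j=\varepsilon=\delta d$, and let θ=λδ≤1. With C=C(Ω,λ),*

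$$\sup|N_A-N_p|\le C\theta^{p+1}(1+\delta^3\log M),\qquad \sup|N_A-N_{\rm MMN}|\le C\delta^2\log(M+1).\tag{5}$$

*Both orders are attained. Let Ω be the unit disc and fix p. There are $c_p,\delta_p>0$ such that, for all $\delta\le\delta_p$ and M≥1, each of the inequalities*

$$\sup|N_A-N_p|\ge c_p\delta^{p+1}(1+\delta^3\log M),\qquad \sup|N_A-N_{\rm MMN}|\ge c_p\delta^2\log(M+1)$$

*holds for some configuration of at most M equal balls.*

### Classical facts and conventions

Weak solutions of div A∇u=0 are continuous and obey the maximum principle. Point-source solutions are understood as in [8], so two solutions with the same pole differ locally by an H¹ weak solution. The kernels $N_A$ and $\Gamma_j$ are unique, and they are symmetric by Green's formula.

We also use the classical bounds for the Neumann and Dirichlet kernels of the Laplacian in a smooth domain (see [9]):

$$|\nabla_z^a\nabla_y^bN(z,y)|\le C_\Omega|z-y|^{2-n-a-b},\qquad 1\le a+b\le2.\tag{6}$$

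The same bounds then hold for R. Since R is harmonic in y, the maximum principle on the ball $B(z,\tfrac12\operatorname{dist}(z,\partial\Omega))$ gives

$$|\nabla_z^aR(z,y)|\le C_\Omega\big(|z-y|+\operatorname{dist}(z,\partial\Omega)\big)^{2-n-a},\qquad a=1,2.\tag{7}$$

In Sections 3–6, the constants in ≲ depend only on Ω and λ.

## 3. One inclusion

Put $\mu=\sqrt\lambda$ and $U_j=B(z_j,d_j/\mu)$. Then $B(z_j,\mu r_j)\subset U_j$, and the sets $\overline U_j$ are disjoint and lie in Ω.

Let $\mathcal H_j$ be the Hilbert space of finite-energy harmonic functions on $U_j$ modulo constants, with $\langle h,g\rangle=\int_{U_j}\nabla h\cdot\nabla g$. We choose representatives with $h(z_j)=0$. Let $\mathcal H=\bigoplus_j\mathcal H_j$.

Write $\|h\|_V=\|\nabla h\|_{L^2(V)}$, and let $h=\sum_{k\ge1}h_k$ be the expansion into homogeneous parts about $z_j$. These parts are orthogonal on every concentric ball, and

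$$\|h_k\|_{B(z_j,\rho)}^2\ \text{ is proportional to }\ \rho^{2k+n-2}.\tag{8}$$

Let P be the orthogonal projection onto degrees at most p, which is Taylor truncation, and let Q=I−P. Let L be the operator that multiplies degree k by

$$L_k=\frac{k}{2k+n-2}\in\Big[\frac1n,\frac12\Big].$$

**Lemma 1.** *The form $t_j$ is symmetric, and*

$$-\sum_k\frac{\|h_k\|_{B_j}^2}{1-L_k}\le t_j(h,h)\le\sum_k\frac{\|h_k\|_{B_j}^2}{L_k}.$$

*In particular, $|t_j(h,g)|\le n\|h\|_{B_j}\|g\|_{B_j}$.*

*Proof.* This is the classical comparison with a perfectly conducting ball and an insulating ball. Testing the equation for $D_jg$ with $D_jh$ gives

$$t_j(h,g)=\int_{B_j}(A-I)\nabla h\cdot\nabla g-\int_{\mathbb R^n} A_j\nabla D_jh\cdot\nabla D_jg,$$

which is symmetric. Also, $D_jh$ minimises

$$\mathcal E(w)=\int_{\mathbb R^n}|\nabla w|^2+\int_{B_j}(A-I)\nabla(h-w)\cdot\nabla(h-w),$$

and the minimum equals $t_j(h,h)$.

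Let $h_k^*$ be the decaying harmonic function outside $B_j$ that equals $h_k$ on $\partial B_j$. Its energy is $\frac{k+n-2}{k}\|h_k\|^2_{B_j}$. Taking w=h in $B_j$ and $w=\sum h_k^*$ outside gives the upper bound.

For the lower bound put $v=\sum\frac{k}{k+n-2}h_k^*$, so that $\partial_rv=-\partial_rh$ on $\partial B_j$. For $w=D_jh$, Green's formula gives $\int_{B_j}\nabla h\cdot\nabla w=\int_{B_j^c}\nabla v\cdot\nabla w$. Since A≥0,

$$\mathcal E(w)\ge\int_{B_j^c}\big(|\nabla w|^2+2\nabla v\cdot\nabla w\big)-\|h\|_{B_j}^2\ge-\|v\|^2_{B_j^c}-\|h\|^2_{B_j}.$$

The right side is the stated lower bound. The last assertion follows from symmetry and $|t_j(h,h)|\le n\|h\|^2_{B_j}$. ∎

Define $T=\bigoplus T_j$ on $\mathcal H$ by $\langle T_jh,g\rangle=t_j(h,g)$, and let $\widetilde T=PTP$. The ratio of the radii of $B_j$ and $U_j$ is μδ=θ/μ. Put $\tau=\mu^{-n}<1$. Lemma 1 and (8) give

$$-\tau(I-L)^{-1}\le T\le\tau L^{-1},\tag{9}$$

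$$\|T\|\lesssim\delta^n,\qquad \|TQ\|=\|QT\|\lesssim\delta^n\theta^p .\tag{10}$$

Since P commutes with L, inequality (9) also holds for $\widetilde T$.

The function $w=D_jh$ satisfies $\Delta w=\operatorname{div}((A_j-I)\nabla(h-w))$, which gives the first identity below. For $x\notin\overline B_j$, uniqueness gives $\Gamma_j(\cdot,x)=\Gamma^x-D_j\Gamma^x$, and symmetry of $\Gamma_j$ then gives the second:

$$D_jh(x)=t_j(h,\Gamma^x),\qquad H_j(x,y)=-(D_j\Gamma^x)(y)\qquad(x\notin\overline B_j).\tag{11}$$

For x∈Ω set

$$a_j(x)=d_j+|x-z_j|,\qquad \gamma_j(x)=\frac{d_j^{n/2}}{a_j(x)^{n-1}},\qquad \hat\gamma_j(x)=\frac{d_j}{a_j(x)}\gamma_j(x),$$

$$\beta_j(x)=\frac{\delta^nd_j^{n/2}}{(r_j+|x-z_j|)^{n-1}} .$$

Directly from the definitions,

$$\hat\gamma_j\le\gamma_j,\qquad\delta^n\gamma_j\le\beta_j\le\delta\gamma_j,\qquad \beta_j(x)\le2^{n-1}\delta^n\gamma_j(x)\ \text{ if }x\notin B_j^*.\tag{12}$$

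Regard $R^x$ as an element $(R_j^x)_j$ of $\mathcal H$ by restriction.

**Lemma 2.** *For every x∈Ω there is $b^x_j\in\mathcal H_j$ such that $D_jh(x)=\langle b_j^x,h\rangle$ for all $h\in\mathcal H_j$. Moreover,*

$$\|b_j^x\|\lesssim\beta_j(x),\qquad\|Qb_j^x\|\lesssim\theta^p\beta_j(x),\qquad\|R_j^x\|\lesssim\gamma_j(x),\qquad\|QR_j^x\|\lesssim\hat\gamma_j(x).$$

*Proof.* Let $V=B(z_j,\mu r_j)$ and $V'=B(z_j,\sqrt\mu\,r_j)$. We claim that

$$|D_jh(x)|\lesssim r_j^{n/2}(r_j+|x-z_j|)^{1-n}\|h\|_V.$$

For $x\notin V'$ this follows from (11) and Lemma 1. Interior estimates give $\sup_{V'}|h|\lesssim r_j^{1-n/2}\|h\|_V$. Hence $h-D_jh$ obeys this same bound on ∂V′, and by the maximum principle it obeys it in V′. This proves the claim, with no dependence on the ellipticity of A.

By (8), $\|h\|_V\le\theta^{n/2}\|h\|$ and $\|Qh\|_V\le\theta^{n/2+p}\|h\|$. This gives the existence of $b^x_j$ and its two bounds.

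On $U_j$ we have $|z-x|+\operatorname{dist}(z,\partial\Omega)\gtrsim a_j(x)$. So (7) gives the bounds on $R^x_j$. For the last one, first subtract the linear Taylor polynomial, which Q annihilates. ∎

## 4. The interaction operator and an exact formula

Define $K=(K_{ij})$ on $\mathcal H$ as follows. For $f\in\mathcal H_j$ and $z\in U_i$,

$$(K_{ij}f)(z)=\langle f,N^z\rangle\quad(i\ne j),\qquad (K_{jj}f)(z)=-\langle f,R_j^z\rangle .$$

For $z\in U_i$ and $z'\in U_j$ with i≠j, we have $|z-z'|\ge(1-1/\mu)|z_i-z_j|$. So (6) gives

$$\|K_{ij}\|\lesssim\kappa_{ij}:=(d_id_j)^{n/2}|z_i-z_j|^{-n}\qquad(i\ne j).\tag{13}$$

Summing these bounds does not give an estimate independent of M. The next inequality, an analogue of the Grunsky inequality, does.

**Lemma 3.** *K is self-adjoint, and 0≤K+L≤I.*

*Proof.* For $f\in\mathcal H$ put $F=\sum_j1_{U_j}\nabla f_j$ and $u(z)=\int_\Omega F\cdot\nabla N^z$. By Green's representation, ∇u=ΠF, where Π is the orthogonal projection of $L^2(\Omega)^n$ onto $\nabla H^1(\Omega)$. In the Dirichlet case, Π projects onto $\nabla H_0^1(\Omega)$. For $z\in U_i$,

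$$u(z)=(Kf)_i(z)+\int_{U_i}\nabla f_i\cdot\nabla\Gamma^z=(Kf)_i(z)+\int_{\partial U_i}\Gamma^z\,\partial_\nu f_i .$$

On a sphere of radius ρ, the normal derivative multiplies degree k by k/ρ. The single layer potential multiplies it by ρ/(2k+n−2). So the last integral equals $Lf_i(z)$.

Thus $\langle(K+L)f,g\rangle=\int_\Omega\Pi F\cdot G$, where G is built from g as F is from f. Since f↦F is an isometry, the lemma follows. ∎

**Lemma 4.** *The operators I+KT and $I+K\widetilde T$ are invertible. The norms of their inverses are bounded in terms of n and λ only.*

*Proof.* Let T′ be any self-adjoint operator satisfying (9), and suppose e+KT′e=f. Put

$$m=T'e,\qquad E=e-Lm,\qquad J=e+(I-L)m,\qquad X=K+L.$$

Then Xm=f−E and (I−X)m=J−f. Lemma 3 gives X(I−X)≥0, so ⟨f−E,J−f⟩≥0. Since ‖T′‖≤n,

$$\langle E,J\rangle\le\langle f,E+J\rangle\le(n+2)\|f\|\,\|e\|.$$

Next put $S=(L(I-L))^{1/2}$, $X'=L+ST'S$, $v=S^{-1}e$ and η=(1−τ)/n. By (9), η≤X′≤1−η. Direct substitution gives

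$$X'v=LS^{-1}J,\qquad(I-X')v=(I-L)S^{-1}E .$$

The two self-adjoint multipliers on the right have product I. Since ‖v‖≥2‖e‖ and η≤1/2,

$$\langle E,J\rangle=\langle X'v,(I-X')v\rangle\ge\eta(1-\eta)\|v\|^2\ge2\eta\|e\|^2 .$$

Hence $\|e\|\le\frac{n+2}{2\eta}\|(I+KT')e\|$. This holds for T′=tT and $T'=t\widetilde T$ for all 0≤t≤1. The method of continuity gives invertibility. ∎

The adjoints I+TK and $I+\widetilde TK$ are invertible too. Set

$$Z=(I+KT)^{-1}K=K(I+TK)^{-1},\qquad q^x=b^x-TR^x,$$

$$\widetilde Z=(I+K\widetilde T)^{-1}K,\qquad\tilde q^x=Pb^x-\widetilde TR^x .$$

**Lemma 5.** *The matrix $I+\mathbf{KT}$ is invertible. For all x≠y in Ω,*

$$N_A=N+\sum_jH_j+\langle b^x,R^y\rangle+\langle R^x,b^y\rangle-\langle R^x,TR^y\rangle+\langle q^x,Zq^y\rangle,\tag{14}$$

$$N_p=N+\sum_jH_j+\langle Pb^x,R^y\rangle+\langle R^x,Pb^y\rangle-\langle R^x,\widetilde TR^y\rangle+\langle\tilde q^x,\widetilde Z\tilde q^y\rangle.\tag{15}$$

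*Proof.* Fix y. Put $m=(I+TK)^{-1}q^y$ and $e=-R^y-Km$. Then $b^y+Te=q^y-TKm=m$. Define

$$v_j=H_j(\cdot,y)-D_je_j,\qquad u(x)=N(x,y)+\sum_jv_j(x)+\langle m,R^x\rangle .$$

For $x\notin\overline U_j$, identity (11) gives $v_j(x)=-\langle b_j^y+T_je_j,\Gamma^x\rangle=-\langle m_j,\Gamma^x\rangle$. We check that u solves the problem defining $N_A(\cdot,y)$.

- In $\Omega\setminus\bigcup\overline B_j$, the function $u-\Gamma^y$ is harmonic.
- In $U_i$, up to an additive constant,
$$u=\Gamma_i(\cdot,y)-D_ie_i-R^y-(Km)_i=\Gamma_i(\cdot,y)+(e_i-D_ie_i).$$
The last bracket is A-harmonic in $U_i$.
- Near ∂Ω we have $u(x)=N(x,y)-\sum_j\langle m_j,N^x\rangle$. The boundary data and the boundary mean of N(z,·) do not depend on z, so they vanish for $\nabla_zN(z,\cdot)$. Thus u satisfies the boundary condition and the normalisation.

By uniqueness, $u=N_A(\cdot,y)$. This argument also covers the Dirichlet case. Now

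$$u-N-\sum_jH_j=-\langle b^x,e\rangle+\langle b^y+Te,R^x\rangle=\langle R^x,b^y\rangle-\langle q^x,e\rangle,$$

and $e=-R^y-Zq^y$. This proves (14).

For $f\in P\mathcal H$, let [f] be its coefficient vector in the basis $(Y_{j\alpha})$, and let $\{f\}=(\langle f,Y_{j\alpha}\rangle)_{j\alpha}$. For $f,g\in P\mathcal H$ the definitions give

$$\langle f,g\rangle=\{f\}\cdot[g],\qquad\{\widetilde Tf\}=\mathbf T[f],\qquad[PKf]=\mathbf K\{f\},$$

$$\{Pb^x\}=\mathbf D(x),\qquad[PR^x]=\mathbf R(x),\qquad\{\tilde q^x\}=\mathbf q(x).$$

With respect to $P\mathcal H\oplus Q\mathcal H$, the operator $I+K\widetilde T$ is block triangular. Its first diagonal block has matrix $I+\mathbf{KT}$, and its second is the identity. So $I+\mathbf{KT}$ is invertible by Lemma 4, and $[P\widetilde Z\tilde q^y]=(I+\mathbf{KT})^{-1}\mathbf K\mathbf q(y)$. Hence (15) is (2). ∎

## 5. A weighted bound

This section provides the decay in |x−y| needed for (4). It adapts Stein's argument for power weights [10] to a weight with two centres, and then conjugates the resolvent in the manner of Combes and Thomas.

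The balls $B_j^*$ with $a_j(x)\le t$ are disjoint and lie in B(x,t). Hence

$$\sum_{a_j(x)\le t}d_j^n\le t^n.\tag{16}$$

Also $a_j(x)\le\operatorname{diam}\Omega$. Summing over dyadic ranges of $a_j=a_j(x)$ gives, for every x∈Ω,

$$\begin{gathered}\sum_{a_j\le t}d_j^na_j^{-\alpha}\le C_\alpha t^{n-\alpha}\quad(\alpha<n),\qquad\sum_{a_j\ge t}d_j^na_j^{-\alpha}\le C_\alpha t^{n-\alpha}\quad(\alpha>n),\\ \sum_{a_j\ge t}\gamma_j(x)^2\lesssim\Phi(t).\end{gathered}\tag{17}$$

Now fix x,y∈Ω, and write $a_j=a_j(y)$, $a_j'=a_j(x)$ and ℓ=ℓ(x,y). Then

$$|a_j-a_j'|\le\ell\le a_j+a_j'.\tag{18}$$

Let $s_0=(n-1)/2$ and $0\le s\le s_0$. Let W multiply the j-th component by $(a_j/a_j')^s$. It acts both on $\mathcal H$ and on $\mathbb R^M$.

**Lemma 6.** $\|WKW^{-1}-K\|\lesssim s$.

*Proof.* The diagonal blocks of the difference vanish. Put $\psi(t)=\max(t,1/t)^{s_0}-1$. Convexity in s gives $|t^s-1|\le(s/s_0)\psi(t)$. By (13), it suffices to bound the norm of the symmetric matrix with zero diagonal and entries

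$$\kappa_{ij}\,\psi\Big(\frac{a_i}{a_j}\cdot\frac{a_j'}{a_i'}\Big).\tag{19}$$

Write $\rho_{ij}=|z_i-z_j|\ge d_i+d_j$. Both $|a_i-a_j|$ and $|a_i'-a_j'|$ are at most $2\rho_{ij}$.

*One centre.* For t≥1 we have $\psi(t)\lesssim(1-1/t)t^{s_0}$. Therefore

$$\kappa_{ij}\psi(a_i/a_j)\lesssim(d_id_j)^{n/2}\rho_{ij}^{1-n}\max(a_i,a_j)^{s_0-1}\min(a_i,a_j)^{-s_0}.$$

Apply Schur's test with $\phi_j=(d_j/a_j)^{n/2}$. Split the sum $d_i^{-n/2}\sum_{j\ne i}\kappa_{ij}\psi(a_i/a_j)\phi_j$ into three parts and use (17).

- If $a_j<a_i/2$, then $\rho_{ij}\ge a_i/4$. This part is $\lesssim a_i^{s_0-n}\sum_{a_j\le a_i}d_j^na_j^{-s_0-n/2}\lesssim a_i^{-n/2}$.
- If $a_j>2a_i$, then $\rho_{ij}\ge a_j/4$. This part is $\lesssim a_i^{-s_0}\sum_{a_j\ge a_i}d_j^na_j^{s_0-3n/2}\lesssim a_i^{-n/2}$.
- Otherwise $a_j(z_i)\le2\rho_{ij}\le6a_i$. This part is $\lesssim a_i^{-1-n/2}\sum_{a_j(z_i)\le6a_i}d_j^na_j(z_i)^{1-n}\lesssim a_i^{-n/2}$.

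So the matrix $(\kappa_{ij}\psi(a_i/a_j))$ has norm ≲1. The same holds with a′ in place of a.

*Two centres.* Put $u=a_i/a_j$ and $v=a_j'/a_i'$. By symmetry it suffices to treat the entries of (19) with uv≥1. If u≤2 or v≤2, then $\psi(uv)\le2^{s_0}(\psi(u)+\psi(v))$, and the one-centre bound applies.

Suppose u,v>2. By (18), $a_i\le\ell+a_j'/2$ and $a_j'\le\ell+a_i/2$. Hence $a_i,a_j'\le2\ell$ and $a_j,a_i'\le\ell$. Moreover,

$$8\rho_{ij}\ge a_i+a_j'\ge a_i+a_i'\ge\ell.$$

These entries are therefore bounded by a constant times

$$\ell^{2s_0-n}\,\big(d_i^{n/2}(a_i')^{-s_0}1_{a_i'\le\ell}\big)\,\big(d_j^{n/2}a_j^{-s_0}1_{a_j\le\ell}\big).$$

This is a rank-one matrix. Its norm is ≲1 by (17), because $2s_0<n$. ∎

Put $K_s=WKW^{-1}$. Since W commutes with T, we have $WZW^{-1}=(I+K_sT)^{-1}K_s$. By Lemma 6 and (10), $\|(K_s-K)T\|\lesssim s\delta^n$. The same statements hold for $\widetilde T$ and $\widetilde Z$. Lemmas 3 and 4 and a Neumann series now give $c_0=c_0(\Omega,\lambda)>0$ such that

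$$\|WZW^{-1}\|+\|W\widetilde ZW^{-1}\|\lesssim1\qquad\text{whenever }s\delta^n\le c_0.\tag{20}$$

## 6. Proof of the upper bounds

Subtracting (15) from (14) gives

$$\begin{aligned}N_A-N_p={}&\langle Qb^x,QR^y\rangle+\langle QR^x,Qb^y\rangle-\langle R^x,(T-\widetilde T)R^y\rangle\\&+\big[\langle q^x,Zq^y\rangle-\langle\tilde q^x,\widetilde Z\tilde q^y\rangle\big].\end{aligned}\tag{21}$$

The right side is continuous in x, so it also defines the error at x=y.

We have $T-\widetilde T=QT+PTQ$. By Lemma 2, (10) and (12),

$$\|q_j^x\|+\|\tilde q_j^x\|\lesssim\beta_j(x),\qquad\|q_j^x-\tilde q_j^x\|\lesssim\theta^p\beta_j(x).$$

Since $Z-\widetilde Z=Z(\widetilde T-T)\widetilde Z$, the bracket in (21) equals

$$\langle q^x-\tilde q^x,Zq^y\rangle+\langle\tilde q^x,Z(q^y-\tilde q^y)\rangle+\langle\tilde q^x,Z(\widetilde T-T)\widetilde Z\tilde q^y\rangle .$$

Estimate this by (20). Estimate the first three terms of (21) block by block, again using Lemma 2, (10) and (12). Whenever $s\delta^n\le c_0$, we obtain

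$$|N_A-N_p|(x,y)\lesssim\theta^p\Big(\sum_j\big[\beta_j(x)\hat\gamma_j(y)+\hat\gamma_j(x)\beta_j(y)\big]+|W^{-1}\beta(x)|\,|W\beta(y)|\Big).\tag{22}$$

Here β and γ denote the vectors $(\beta_j)$ and $(\gamma_j)$, and |·| is the Euclidean norm.

### Proof of Theorem 1

Invertibility was proved in Lemma 5. By (22), (12) and the Cauchy–Schwarz inequality,

$$|N_A-N_p|(x,y)\lesssim\theta^{p+1}\,|W^{-1}\gamma(x)|\,|W\gamma(y)| .$$

Taking s=0 and using (17) with $t=\min_j d_j$ gives (3).

For (4), take $s=\min(1/2,c_0)$ if n=2. If n≥3, take $s=s_0$ and $\delta_0=(c_0/s_0)^{1/n}$. In both cases $s\delta^n\le c_0$ and n/2−1<s<n/2. Split

$$|W\gamma(y)|^2=\sum_jd_j^n\,a_j^{2-2n+2s}(a_j')^{-2s}$$

into three parts, and use (17) and (18).

- Where $a_j\le\ell/2$, we have $a_j'\ge\ell/2$. This part is $\lesssim\ell^{-2s}\ell^{2-n+2s}=\ell^{2-n}$.
- Where $a_j'\le\ell/2$, we have $a_j\ge\ell/2$. This part is $\lesssim\ell^{2-2n+2s}\ell^{n-2s}=\ell^{2-n}$.
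- Elsewhere $1/3\le a_j/a_j'\le3$ and $a_j>\ell/2$. This part is ≲Φ(ℓ).

Thus $|W\gamma(y)|^2\lesssim\Phi(\ell)$. Exchanging x and y gives $|W^{-1}\gamma(x)|^2\lesssim\Phi(\ell)$. This proves (4). ∎

### Proof of (5)

Here $\gamma_j=d/a_j$ and $\hat\gamma_j=\gamma_j^2$. By (16), the k-th largest of the numbers $\gamma_j(x)$ is at most $k^{-1/2}$. With Hölder's inequality this gives

$$|\gamma(x)|^2\lesssim\log(M+1),\qquad\sum_j\beta_j(x)\hat\gamma_j(y)\le\delta\sum_kk^{-3/2}.$$

The point x lies in at most one $B_j^*$. So (12) gives $|\beta(x)|^2\lesssim\delta^2+\delta^4\log M$. Now (22) with s=0 proves the first inequality in (5).

For p=1,

$$N_1-N_{\rm MMN}=-\langle R^x,\widetilde TR^y\rangle+\langle\tilde q^x,\widetilde Z\tilde q^y\rangle.\tag{23}$$

Both terms are $\lesssim\delta^2|\gamma(x)||\gamma(y)|\lesssim\delta^2\log(M+1)$. Together with the first inequality, this proves the second. ∎

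## 7. Proof of the lower bounds in Theorem 2

Let Ω be the unit disc in ℂ, so that $R(z,y)=\frac1{2\pi}\log|1-z\bar y|$. Take λ=4 and δ small. Constants may now depend on p.

In all three examples, A=3I on a disc $\omega_j\subset B_j$ with centre $\hat z_j$, and A=I outside these discs. Separation of variables gives

$$D_jh=\tfrac12\big(h-h(\hat z_j)\big)\ \text{ on }\overline\omega_j,\qquad t_j(h,g)=\int_{\omega_j}\nabla h\cdot\nabla g.\tag{24}$$

### (a) The error of $N_{\rm MMN}$

Consider the points 1−2d(k+il) with integers 0≤l<k, in lexicographic order of (k,l). Let $z_1,\dots,z_M$ be the first M of them. For small d, the balls $B_j^*$ are disjoint and lie in Ω.

Take $\omega_j=B_j$ and x=y=1−d. Then $|\nabla R^y(z_j)|=(2\pi|z_j-1/y|)^{-1}\asymp(d\sqrt j)^{-1}$. For p=1, formula (24) gives

$$\langle R^y,\widetilde TR^y\rangle=\sum_j\pi\varepsilon^2|\nabla R^y(z_j)|^2\asymp\delta^2\log(M+1).$$

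Since y lies in no $B_j^*$, we have $\beta_j(y)\lesssim\delta^2\gamma_j(y)$. So the other term in (23) is O(δ⁴log(M+1)), and (22) gives $N_A-N_1=O(\delta^3\log(M+1))$. This proves the lower bound for $N_{\rm MMN}$.

### (b) The term $\delta^{p+1}$

Take one ball, with d=1/4, $z_1=1/2$ and $\omega_1=B_1$. Let y=3/4 and $x=z_1+\varepsilon$.

By (24), the first term of (21) is $\frac12(QR^y)(x)$. This is half the degree-p Taylor remainder of $t\mapsto\frac1{2\pi}\log(1-3t/4)$ at t=1/2, with increment ε. Its modulus is $\asymp\delta^{p+1}$. The other terms of (21) are $O(\delta^{p+2})$, by (10) and because $\beta_1(y)\lesssim\delta^2$.

### (c) The term $\delta^{p+4}\log M$

Let M≥2, and let Λ≥10 be a large constant. Let $\zeta_k$, 1≤k≤⌊M/2⌋, be nonzero points of the lattice Λdℤ² nearest to 0. Put $\nu_k=\zeta_k/|\zeta_k|$. At each $\zeta_k$ place a pair of balls, with

$$z_j=\zeta_k\pm d\,\nu_k,\qquad\hat z_j=\zeta_k\pm(d-\varepsilon/2)\nu_k,\qquad\omega_j=B(\hat z_j,\varepsilon/2).$$

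Choose d so small that all the balls lie in {|z|<1/2} and Md³≤Λ⁻³.

Take x=y=0. Then $R^0=0$, so $q:=q^0=T\Gamma^0$ by (11), and $\tilde q^0=Pq$. For j in the k-th pair, $\beta_j:=\beta_j(0)\asymp\delta^2d/|\zeta_k|$. Hence

$$\Sigma:=\sum_j\beta_j^2\asymp\Lambda^{-2}\delta^4\log M.$$

All implied constants here are independent of Λ.

We have Z=K−KTZ and $\widetilde Z=K-K\widetilde T\widetilde Z$. By Section 6, $\|TZ-\widetilde T\widetilde Z\|\lesssim\delta^{p+2}$, $\|q_j\|\lesssim\beta_j$ and $\|Qq_j\|\lesssim\delta^p\beta_j$. So (21) becomes

$$(N_A-N_p)(0,0)=\langle q,(K-PKP)q\rangle+O(\delta^{p+2}\Sigma).\tag{25}$$

*Small contributions.* Write K−PKP=QK+PKQ. Split each block $K_{ij}$ into its part with kernel −R and, for i≠j, its part with kernel Γ. Subtracting linear Taylor polynomials shows that such a part, multiplied by Q on either side, has norm at most Cd³ times the supremum of the third derivatives of its kernel.

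This norm is ≲d³ for the R-parts, and $\lesssim(d/|z_i-z_j|)^3$ for the Γ-parts. Leave aside the Γ-parts that join the two members of a pair. The remaining bounds have row and column sums ≲Λ⁻³. By Schur's test, these parts contribute $O(\Lambda^{-3}\delta^p\Sigma)$ to (25).

*The contribution within a pair.* In the k-th pair, replace $\Gamma^0$ by its linear Taylor polynomial at $\zeta_k$. By (10), this changes $q_j$ by $O(\beta_j/\Lambda)$ and $Qq_j$ by $O(\delta^p\beta_j/\Lambda)$. The total cost is $O(\Lambda^{-1}\delta^p\Sigma)$. By (24) and the mean value property, the new $q_j$ represents the functional

$$h\mapsto-\frac{\varepsilon^2}{8|\zeta_k|}\,\partial_{\nu_k}h(\hat z_j).$$

At $z=\zeta_k+(d-u)\nu_k$ and $z'=\zeta_k-(d-v)\nu_k$ we have

$$\partial_{\nu_k}\partial'_{\nu_k}\Gamma(z-z')=-\frac1{2\pi(2d-u-v)^2}.$$

All Taylor coefficients of this function in (u,v) are negative. Subtracting PKP removes exactly the monomials $u^av^b$ with a,b≤p−1, so the monomial $u^p$ remains. Evaluating at u=v=ε/2, we find that each pair contributes a negative amount of modulus at least

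$$c\,\varepsilon^4|\zeta_k|^{-2}d^{-2}\delta^p\asymp\delta^p\beta_j^2 .$$

Altogether,

$$|(N_A-N_p)(0,0)|\ge(c-C/\Lambda-C\delta^2)\,\delta^p\,\Sigma .$$

Fix Λ large, and then $\delta_p$ small. The right side is then $\gtrsim\delta^{p+4}\log M$.

Choosing whichever of (b) and (c) gives the larger error proves the lower bound for $N_p$. This completes the proof of Theorem 2. ∎

## References

1. V. Maz'ya, A. Movchan, M. Nieves, *Green's kernels for transmission problems in bodies with small inclusions*, arXiv:1005.4362 (2010).
2. M. J. Nieves, *Asymptotic analysis of solutions to transmission problems in solids with many inclusions*, SIAM J. Appl. Math. 77 (2017), 1417–1443.
3. V. Maz'ya, A. Movchan, *Asymptotic treatment of perforated domains without homogenization*, arXiv:0904.1792.
4. H. Ammari, H. Kang, *High-order terms in the asymptotic expansions of the steady-state voltage potentials in the presence of conductivity inhomogeneities of small diameter*, arXiv:math-ph/0112023.
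5. H.-M. Nguyen, M. S. Vogelius, *A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 2283–2315.
6. M. Hassan, B. Stamm, *An integral equation formulation of the N-body dielectric spheres problem. Part I: numerical analysis*, arXiv:1902.01315.
7. D. Choi, M. Lim, *Faber–Walsh field expansions for the planar conductivity problem with multiple inclusions*, arXiv:2609.29239 (2026).
8. W. Littman, G. Stampacchia, H. F. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43–77.
9. Yu. P. Krasovskii, *Isolation of singularities of the Green's function*, Math. USSR-Izv. 1 (1967), 935–966.
10. E. M. Stein, *Note on singular integrals*, Proc. Amer. Math. Soc. 8 (1957), 250–254.
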